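\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assump}[thm]{Assumption}
\numberwithin{equation}{section}

\title{Stability for all time of stochastic traveling fronts, with application to neural field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study bistable traveling fronts of nonzero speed under additive trace-class noise. Existing stability estimates require the noise strength $\eps$ to be small, and they last for times exponential in $\eps^{-2}$. We first show that the $L^2$ distance to the family of fronts is of order $e^{-bt}+\eps$, in every moment and for all $t\ge0$. Neither the noise nor the initial perturbation has to be small, provided that the local variance of the noise is $o(1/\log x)$ in the direction of propagation. This gives the uniform-in-time bound sought by Inglis and MacLaurin. We then prove that the phase of the front converges almost surely. We finish by showing that the logarithmic condition is sharp.
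\end{abstract}

\section{Introduction}
Traveling fronts describe the invasion of one stable state by another, and they appear in combustion, population dynamics and models of cortical activity. For deterministic bistable equations their stability is global: a solution with a roughly front-like initial profile converges exponentially fast to a translate of the front \cite{FM,Chen}. With additive noise the existing stability theory is local. It follows the solution only until it first leaves a small neighborhood of the family of fronts.

The goal of this paper is to follow the solution for all time. We consider
\begin{equation}\label{main}
du_t=[Au_t+f(u_t)]dt+\eps\,dW^Q_t,\qquad A=\nu\partial_x^2-1,\quad f(u)=w*F(u),
\end{equation}
on the real line, where $F$ is a bistable sigmoid and $Q$ is a trace-class operator on $L^2(\R)$. This includes the neural field equation ($\nu=0$) and reaction-diffusion equations ($w=\delta_0$). For $\eps=0$ there is a front $\varphi(x-ct)$, and the quantity of interest is
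\[
d(u_t):=\inf_{\alpha\in\R}\|u_t-\varphi(\cdot-\alpha)\|_{L^2}.
\]

Inglis and MacLaurin \cite{IM} introduced a general framework for such problems, with the neural field front as the main example. For small $\eps$ and a small initial perturbation they bound $d(u_t)^2$ by $e^{-bt/2}(d(u_0)^2+\eps^{1/2})+C\eps^2$ up to a stopping time \cite[Corollary 6.4]{IM}. The strongest later results \cite{HH,M,vW,BH} bound the probability of leaving a neighborhood of the fronts before time $t$ by $C(1+t)\exp(-1/(C\eps^2))$. No such estimate can reach an infinite horizon, since the exit occurs almost surely (Remark \ref{rem:exit}). The remaining question is whether the front \emph{recovers}. It is raised in \cite[Section 7 and Remark 7.6]{IM}, where the authors look for a bound on $\E\,d(u_t)^2$ that is uniform in time, but have no example. We know of none found since.

We answer this question for fronts with $c\neq0$. Say $c>0$, let $\sigma_n^2$ be the largest variance of the noise on $[n,n+1)$, and put $\Lambda=\limsup_{n\to+\infty}\sigma_n^2\log n$. Since $\sum_n\sigma_n^2<\infty$, we have $\Lambda=0$ unless the noise has a very sparse sequence of peaks. Our main result (Theorem \ref{thm:main}) is that if $\Lambda=0$ then, for every $u_0\in\varphi+L^2$, $p\ge1$ and $\eps_0>0$,
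\begin{equation}\label{intro:bound}
\big(\E\,d(u_t)^p\big)^{1/p}\le C\big(e^{-bt}\|u_0-\varphi\|_{L^2}+\eps\big)\qquad\text{for all }t\ge0,\ \eps\le\eps_0 .
\end{equation}
If $0<\Lambda<\infty$, the same holds for $\eps_0$ small. Theorem \ref{thm:phase} adds that the position of the front, minus $ct$, converges almost surely.

It is natural to expect \eqref{intro:bound} for every trace-class $Q$, as the inequality proposed in \cite[Remark 7.6]{IM} would suggest. This is false. By Theorem \ref{thm:sharp} there are noises with $\Lambda=\infty$ for which $\E\,d(u_t)^2$ grows at least linearly along a sequence of times, for every $\eps>0$. For a natural class of noises the condition on $\Lambda$ is necessary and sufficient (Corollary \ref{cor:iff}).

The main idea is to count the places where the noise has destroyed the profile. Behind the front such defects are eroded at a fixed rate, so their number behaves like a stable queue. Ahead of the front a defect grows instead. One appears near $n$ after a time of about $\exp(1/(\eps^2\sigma_n^2))$, up to a constant in the exponent, whereas the front arrives at time $n/c$. This competition produces the logarithm.

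The paper is organized as follows. Sections \ref{sec:setting} and \ref{sec:examples} give the assumptions and examples. Section \ref{sec:eq} rewrites \eqref{main} as an order-preserving equation with random forcing. Section \ref{sec:local} contains the deterministic estimates, and Section \ref{sec:track} tracks the front along each path of the noise. The theorems are stated and proved in Section \ref{sec:long}.

\medskip\noindent\textit{Notation:} We write $H=L^2(\R)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_\infty$ for the supremum norm. We set $\rho(x)=(1+|x|)^{-1}$. A subscript on $\varphi,\rho,\psi$ or $\chi$ denotes translation, so that $\varphi_\alpha=\varphi(\cdot-\alpha)$. The positive constants $C$ and $b$ may change from line to line. Up to Section \ref{sec:onestep} they depend only on the deterministic equation and on any indicated parameters.

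\section{General setting}\label{sec:setting}
The following two assumptions are in force throughout.

\begin{assump}\label{as1}
\begin{itemize}
\item[(i)] $F\in\mathcal C^2(\R)$, the functions $F,F',F''$ are bounded, and $F'>0$. The function $F$ has exactly three fixed points $0<a_0<1$, and $F'(0),F'(1)<1$.
\item[(ii)] $\nu\ge0$, and $w$ is a symmetric probability measure with finite second moment. If $\nu=0$, then $w$ has a bounded continuous density with $w(0)>0$.
\end{itemize}
\end{assump}

\begin{assump}\label{as2}
There are $c\ne0$ and $\varphi\in\mathcal C^2(\R)$ such that
\[
c\varphi'+A\varphi+f(\varphi)=0,\qquad\varphi'>0,\qquad\varphi(-\infty)=0,\qquad\varphi(+\infty)=1,
\]
and $\varphi',\varphi''\in L^2\cap L^\infty$.
\end{assump}

Replacing $u(x)$ by $1-u(-x)$ if necessary, we take $c>0$. Thus the state $0$ invades the state $1$ from the left. No spectral assumption is made.

Let $E=\varphi+H$. The continuous function $\alpha\mapsto\|\varphi_\alpha-\varphi\|^2$ is positive for $\alpha\neq0$, and is asymptotic to $\alpha^2\|\varphi'\|^2$ at $0$ and to $|\alpha|$ at infinity. Hence, for some $c_0>0$,
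\begin{equation}\label{shift}
c_0\min(\alpha^2,|\alpha|)\le\|\varphi_\alpha-\varphi\|^2\le\|\varphi_\alpha-\varphi\|_{L^1}=|\alpha| .
\end{equation}
For $u\in E$ the infimum defining $d(u)$ is therefore attained at some $\beta$. Expanding $\|u-\varphi_\beta\|^2\le\|u-\varphi_X\|^2$ gives, for every $X\in\R$,
\begin{equation}\label{minimal}
c_0\min(|\beta-X|^2,|\beta-X|)\le2\langle u-\varphi_X,\varphi_\beta-\varphi_X\rangle .
\end{equation}

Finally, $W^Q$ is a Wiener process in $H$ with covariance $Q$, where $\mathrm{Tr}\,Q<\infty$. We define
\[
\sigma_n^2=\|\one_{[n,n+1)}Q\one_{[n,n+1)}\|_{L(H,H)},\qquad\Lambda=\limsup_{n\to+\infty}\sigma_n^2\log n\in[0,\infty].
\]

\section{Examples}\label{sec:examples}
\subsection{Traveling fronts}
For $\nu=0$, \eqref{main} is the neural field equation. Monotone fronts were constructed in \cite{EM}, and their speed is nonzero exactly when $\int_0^1(F(x)-x)dx\ne0$. In the frame moving with speed $c$, \eqref{main} is the equation of \cite[Remark 4.3]{IM}, and $d(u_t)$ is the quantity denoted there by $\|z^*_t\|$.

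For $\nu>0$ and $w=\delta_0$ we obtain the bistable reaction-diffusion equation of \cite{FM}. After a rescaling of time this includes the unbalanced Nagumo equation, with the cubic modified outside $[0,1]$.

\subsection{Admissible noises}
Let $q=\sum_i|Q^{1/2}e_i|^2\in L^1(\R)$ be the pointwise variance of the noise, where $(e_i)$ is an orthonormal basis of $H$. Then $\sigma_n^2\le\int_n^{n+1}q$. So $\Lambda=0$ if $\int_1^\infty q(x)\log x\,dx<\infty$, or if $q$ is bounded near $+\infty$ by a decreasing integrable function. No condition is placed on the noise near $-\infty$, and $Q$ may be degenerate.

\section{The stochastic traveling wave equation}\label{sec:eq}
The semigroup $P_t=e^{tA}$ is $e^{-t}$ times convolution with the centered Gaussian law of variance $2\nu t$. For deterministic $u_0\in E$, \eqref{main} has a unique continuous mild solution in $E$ (see \cite[Proposition 4.2]{IM}). Put
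\[
\cZ^s_t=\int_s^tP_{t-r}dW^Q_r,\qquad\cZ_t=\cZ^0_t,\qquad Z_t=P_t(u_0-\varphi)+\eps\cZ_t,\qquad y_t=u_t-Z_t .
\]
Then $y$ solves, with $v=\varphi$,
\begin{equation}\label{yeq}
y_t=P_tv+\int_0^tP_{t-s}f(y_s+Z_s)\,ds .
\end{equation}

Let $m_-=\inf F<0$ and $m_+=\sup F>1$, and let $\cX$ be the set of Borel functions $\R\to[m_-,m_+]$. For $v\in\cX$ and any continuous $H$-valued path $Z$, Picard iteration gives a unique solution $\Phi_t(v,Z)\in\cX$ of \eqref{yeq}. It is nondecreasing in $v$ and in $Z$. We write $S_tv=\Phi_t(v,0)$. This semiflow commutes with translations and with the reflection $x\mapsto-x$. Constants evolve by $\dot m=F(m)-m$, so they converge monotonically to $0$ if $m<a_0$ and to $1$ if $m>a_0$.

\begin{lem}\label{lem:loc}
For $0\le t\le t_0$ and $x\in\R$, the difference $\Delta_t=\Phi_t(v,Z)-\Phi_t(\tilde v,\tilde Z)$ satisfies
\begin{align*}
\|\Delta_t\|&\le C_{t_0}\Big(\|v-\tilde v\|+\sup_{s\le t_0}\|Z_s-\tilde Z_s\|\Big),\\
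\|\rho_x\Delta_t\|_\infty&\le C_{t_0}\Big(\|\rho_x(v-\tilde v)\|_\infty+\sup_{s\le t_0}\|\rho_x(Z_s-\tilde Z_s)\|\Big).
\end{align*}
In particular, if $v\le\tilde v$ on $[x-r,x+r]$, then
\begin{equation}\label{loc}
\Phi_t(v,Z)(x)\le S_t\tilde v(x)+C_{t_0}\Big(r^{-1}+\sup_{s\le t_0}\|\rho_xZ_s\|\Big),
\end{equation}
and symmetrically for lower bounds. The functions $\Phi_t(\varphi,Z)$ have a modulus of continuity in $x$ that is independent of $t$ and $Z$.
\end{lem}

\begin{proof}
Since $\rho(x)\le\rho(x')/\rho(x-x')$, Young's inequality holds in the weighted spaces once the kernel is divided by $\rho$. This gives
\begin{equation}\label{Pweight}
\|\rho_xP_tg\|_{L^r}\le Ce^{-t/2}\|\rho_xg\|_{L^r},\qquad r=2,\infty .
\end{equation}
The kernel $G_t$ of $P_t(w*\cdot)$ satisfies $\|G_t/\rho\|_{L^1}\le C$ and $\|G_t/\rho\|\le C(1+t^{-1/4})$. As $F$ is Lipschitz, the first two estimates follow from Gronwall's lemma. For \eqref{loc}, compare $v$ with $v\wedge\tilde v\le\tilde v$. The modulus of continuity is $|h|\|\varphi'\|_\infty+\|F\|_\infty\int_0^\infty\|G_s(\cdot+h)-G_s\|_{L^1}ds$.
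\end{proof}

\section{Local stability}\label{sec:local}
In this section there is no noise. Let $U_t$ be the positive semigroup generated by $g\mapsto Ag+cg'+w*(F'(\varphi)g)$, the linearization in the moving frame. The symbol $|g|_*$ stands for any one of the three norms $\|g\|_\infty$, $\|\rho g\|_\infty$ and $\|g\|$.

\begin{prop}\label{prop:lin}
There is a function $\psi$, bounded below by a positive constant on each compact set, such that $\rho^{-2}\psi$ and $\rho^{-2}\psi'$ lie in $L^1\cap L^\infty$, $\langle\psi,\varphi'\rangle=1$, $\langle\psi,U_tg\rangle=\langle\psi,g\rangle$, and
\begin{equation}\label{gap}
|U_tg-\langle\psi,g\rangle\varphi'|_*\le Ce^{-bt}|g|_* .
\end{equation}
Moreover $\rho^{-2}\varphi'\in L^1$.
\end{prop}

\begin{prop}\label{prop:nonlin}
There is $\gamma_*>0$ with the following property. If $\varphi+g\in\cX$ and $\|g\|_\infty\le\gamma_*$, then there is a number $\alpha(g)$, the same for all three norms, such that
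\[
|\alpha(g)|\le\min(1,C|g|_*),\qquad|S_t(\varphi+g)(\cdot+ct)-\varphi_{\alpha(g)}|_*\le Ce^{-bt}|g|_* .
\]
Furthermore $\alpha(g)=-\langle\psi,g\rangle+o(\|g\|_\infty)$ as $\|g\|_\infty\to0$.
\end{prop}

We now fix $\gamma>0$, sufficiently small in terms of $c_0$, $\gamma_*$ and the other constants introduced so far. In particular $2\gamma<\min(\gamma_*,a_0,1-a_0,-m_-,m_+-1)$. For $v\in\cX$ we define the size of the \emph{defect set}
\[
\cE(v)=\inf_{X\in\R}\mathrm{Leb}\{x:|v(x)-\varphi_X(x)|>2\gamma\}.
\]
The \emph{truncation of $v$ at $X$} is the function equal to $v$ where $|v-\varphi_X|\le2\gamma$, and to $\varphi_X$ elsewhere. The next inequality is global. It takes the place of the dissipativity inequality of \cite[Remark 7.6]{IM}.

\begin{cor}\label{cor:diss}
For all $v\in\cX\cap E$ and $t\ge0$, we have $d(S_tv)\le Ce^{-bt}d(v)+C_t\,\cE(v)^{1/2}$.
\end{cor}

The last result of the section says that a large enough patch of the state $0$ spreads in both directions at the full speed $c$.

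\begin{lem}\label{lem:spread}
There is $L_0\ge1$ such that, for every $c'<c$,
\[
\sup\big\{|S_tv(x)|:\ |x|\le c't,\ v\in\cX,\ v\le\gamma\text{ on }[-L_0,L_0]\big\}\to0\quad\text{as }t\to\infty .
\]
\end{lem}

\subsection{Proofs}
We use Harris' theorem in the form of \cite{HM}. Suppose that a Markov kernel satisfies $\mathcal PV\le V/2+C$ for some $V\ge0$, and that on each sublevel set of $V$ the measures $\mathcal P(x,\cdot)$ dominate a common nonzero measure. Then $\mathcal P$ has a unique invariant probability $\pi$, $\pi(V)<\infty$, and $\mathcal P^n\to\pi$ geometrically in the operator norm associated with $\sup|g|/(1+V)$.

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Let $\tilde P_tg=(P_tg)(\cdot+ct)$. For $\theta\in(0,1)$, let $P^\theta_t$ be the convolution semigroup generated by $A+c\partial_x+\theta w*$. Its mass is $e^{-(1-\theta)t}$, and $P^\theta_t\rho^{-j}\le Ce^{-bt}\rho^{-j}$ for $j=0,1,2$. Let $\mathcal R$ be the kernel of $\int_0^\infty\tilde P_tdt$, which is the Green function of $1-c\partial_x-\nu\partial_x^2$. It is a bounded probability density, and both $\mathcal R$ and the measure $\mathcal R'$ have exponential tails.

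\medskip\noindent\textit{Step 1: A Lyapunov function.} Differentiating the equation for $\varphi$ gives $U_t\varphi'=\varphi'$ and $\varphi'=w*\mathcal R*(F'(\varphi)\varphi')$. Since $\mathcal R*(F'(\varphi)\varphi')$ is continuous and positive, $w*\one_{[-r,r]}\le C_r\varphi'$ for every $r$. Fix $\theta<1$ and $r_0$ such that $F'(\varphi)\le\theta$ outside $[-r_0,r_0]$. The formula
\[
U_tg=P^\theta_tg+\int_0^tU_{t-s}\,w*\big[(F'(\varphi)-\theta)P^\theta_sg\big]ds
\]
then yields $U_t\rho^{-j}\le Ce^{-bt}\rho^{-j}+C\varphi'$ for $j=0,1,2$. The same formula with the two semigroups exchanged yields $\varphi'\le C\int_0^\infty P^\theta_s(w*\one_{[-r_0,r_0]})ds$. Hence $\rho^{-2}\varphi'\in L^1$.

\medskip\noindent\textit{Step 2: The supremum norms.} For $t_0$ large, the Markov kernel $\mathcal Pg=U_{t_0}(g\varphi')/\varphi'$ satisfies $\mathcal PV\le V/2+C$ with $V=\rho^{-j}/\varphi'$. The function $V$ is bounded below by a positive constant, and its sublevel sets are bounded. Let $\theta_0=\min_{[0,1]}F'>0$. By Assumption \ref{as1} (ii), the kernel of $P^{\theta_0}_{t_0}$ dominates a positive multiple of Lebesgue measure on each compact set. So for $g\ge0$ and every $r$,
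\begin{equation}\label{minor}
U_{t_0}g\ge P^{\theta_0}_{t_0}g\ge C_r^{-1}\int_{-r}^rg\quad\text{on }[-r,r].
\end{equation}
Harris' theorem gives a positive measure $\psi=\pi/\varphi'$ with $\langle\psi,\varphi'\rangle=1$ and $\langle\psi,\rho^{-2}\rangle<\infty$, for which \eqref{gap} holds in both supremum norms. The invariance of $\psi$ follows from \eqref{gap}, and its lower bound from \eqref{minor}.

\medskip\noindent\textit{Step 3: Regularity.} We also have
\begin{equation}\label{duh}
U_tg=\tilde P_tg+\int_0^tU_{t-s}k_s\,ds,\qquad k_s=w*(F'(\varphi)\tilde P_sg).
\end{equation}
Pairing with $\psi$ and letting $t\to\infty$ gives $\psi=\mathcal R(-\cdot)*\big(F'(\varphi)\,w*\psi\big)$. By Young's inequality we get first $\rho^{-2}\psi\in L^1\cap L^\infty$, and then $\rho^{-2}\psi'\in L^1\cap L^\infty$.

\medskip\noindent\textit{Step 4: The $L^2$ norm.} For $g\in H$ we have $\|k_s\|_\infty\le Ce^{-s}(1+s^{-1/4})\|g\|$. Let $h_t=U_tg-\langle\psi,g\rangle\varphi'$. By \eqref{duh} and Step 2, $\|\one_{[-r_0,r_0]}h_t\|\le Ce^{-bt}\|g\|$. Since $h$ solves the linearized equation,
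\[
\|h_t\|\le e^{-t}\|h_0\|+\int_0^te^{-(t-s)}\big(\theta\|h_s\|+C\|\one_{[-r_0,r_0]}h_s\|\big)ds .
\]
Gronwall's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonlin}]
Put $v_t=S_t(\varphi+g)(\cdot+ct)$ and $a=\langle\psi,g\rangle$, so that $|a|\le C|g|_*$. Taylor's formula and Gronwall's lemma give
\[
|v_t-\varphi-U_tg|_*\le C_t\|g\|_\infty|g|_*,\qquad|\varphi_{-a}-\varphi-a\varphi'|_*\le Ca^2\le C\|g\|_\infty|g|_* .
\]
Together with \eqref{gap}, this shows that
\begin{equation}\label{onestep}
|v_t-\varphi_{-a}|_*\le(Ce^{-bt}+C_t\|g\|_\infty)|g|_* .
\end{equation}
Choose $t_1$, and then $\gamma_*$, so that the factor on the right is at most $1/4$ at $t=t_1$ and $\gamma_*\|\psi\|_{L^1}\le1/2$. A shift by at most $1$ changes $|\cdot|_*$ by a factor of at most $2$. Hence $g_1=v_{t_1}(\cdot-a)-\varphi$ satisfies $|g_1|_*\le|g|_*/2$. Iterating from $g_0=g$ gives the two estimates, with $\alpha(g)=-\sum_{i\ge0}\langle\psi,g_i\rangle$. Comparing them with \eqref{onestep} gives $|\alpha(g)+a|\le(Ce^{-bt}+C_t\|g\|_\infty)\|g\|_\infty$ for every $t$, which is the last claim.
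\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diss}]
Let $\tilde v$ be the truncation of $v$ at $X$, and let $\beta$ attain $d(\tilde v)$. By \eqref{shift}, the right side of \eqref{minimal} for $\tilde v$ is at most $4\gamma|\beta-X|$. As $\gamma$ is small, $|\beta-X|\le4\gamma/c_0$, and so $\|\tilde v-\varphi_\beta\|_\infty\le\gamma_*$. Proposition \ref{prop:nonlin} now gives $d(S_t\tilde v)\le Ce^{-bt}d(\tilde v)$. It remains to use Lemma \ref{lem:loc} and the bound $\|v-\tilde v\|^2\le C\,\mathrm{Leb}\{|v-\varphi_X|>2\gamma\}$, and to optimize over $X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spread}]
Let $v^+$ equal $\gamma$ on $(-\infty,0]$ and $m_+$ elsewhere. For $t_1$ large, $S_{t_1}v^+\le S_{t_1}m_+\le1+\gamma$. By \eqref{loc}, $\limsup_{x\to-\infty}S_{t_1}v^+(x)\le\gamma$. Thus $S_{t_1}v^+\le\varphi_{-D}+2\gamma$ for some $D$. Given $c''\in(0,c)$, comparison and Proposition \ref{prop:nonlin} provide $t_2>0$ such that $S_{t_2}v^+\le\gamma/2$ on $(-\infty,c''t_2]$.

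Suppose that $v\le\gamma$ on $[-r,r]$. For $x\ge0$ we have $v\le v^+(\cdot-r)$ on $[x-r,x+r]$. So, by \eqref{loc} and reflection, there is $r(c'')\geq1$ such that for all $r\ge r(c'')$,
\[
v\le\gamma\text{ on }[-r,r]\quad\Longrightarrow\quad S_{t_2}v\le\gamma\text{ on }[-r-c''t_2,\,r+c''t_2].
\]
Take $L_0=r(c/2)$, and fix $c''\in(c',c)$. An interval of radius $L_0$ grows to radius $r(c'')$ in a fixed time $t_3$. Therefore $S_tv\le\gamma$ on $\{|x|\le c''(t-t_3)\}$ for all $t\in t_3+t_2\N$.

Given $s>0$, apply \eqref{loc} from the last such time before $t-s$. This gives $S_tv\le S_s\gamma+o(1)$ on $\{|x|\le c't\}$ as $t\to\infty$, uniformly in $v$, and $S_s\gamma\to0$ as $s\to\infty$. For the lower bound, $S_tv\ge S_tm_-\to0$.
\end{proof}

\section{Tracking the wave front}\label{sec:track}
We now return to $y_t=\Phi_t(\varphi,Z)$. All statements in this section are pathwise.

\subsection{The dynamics over one time step}\label{sec:onestep}
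Fix a step length $T$ so large that:
\begin{itemize}
\item $cT\ge L_0+2$, and the factors $Ce^{-bT}$ in Proposition \ref{prop:nonlin} and Corollary \ref{cor:diss} are at most $1/16$;
\item $|S_Tv|\le\gamma/8$ on $[-L_0-1,L_0+1]$ whenever $v\in\cX$ and $v\le\gamma$ on $[-L_0,L_0]$;
\item $|S_T(1\pm\gamma)-1|\le\gamma/2$.
\end{itemize}
Then fix $L\ge4(L_0+cT+2)$ with $\varphi(-L/4)\le\gamma/8$, $\varphi(L/4)\ge1-\gamma/8$ and $C_T/L\le\gamma/16$, where $C_T$ is the constant in \eqref{loc}. A threshold $\delta>0$ is chosen last. We decrease it finitely many times, in a way that depends only on the deterministic equation. Write
\[
Y_k=y_{kT},\qquad\zeta_k(x)=\sup_{kT\le t\le(k+1)T}\|\rho_xZ_t\| .
\]
At step $k$, we say that
\begin{itemize}
\item an integer $n$ is \emph{bad} if $\zeta_k(n)>\delta$;
\item a point $x$ is \emph{low} if $|Y_k|\le\gamma$ on $[x-L_0,x+L_0]$;
\item the \emph{front is at} $X$ if $|Y_k-\varphi_X|\le\gamma/2$ on $[X-L,\infty)$.
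\end{itemize}
Note that $\zeta_k(x)\le(1+|x-x'|)\zeta_k(x')$, so $\zeta_k(x)\le2\delta$ unless $\lceil x\rceil$ is bad. Note also that
\begin{equation}\label{behind}
\text{if the front is at }X,\text{ every }x\in[X-L+L_0,\,X-L/2]\text{ is low.}
\end{equation}
If $v$ is the truncation of $Y_k$ at $X$, we set
\[
\Gamma_k(X)=X+cT+\alpha\big(v(\cdot+X)-\varphi\big).
\]
Thus $|\Gamma_k(X)-X-cT|\le1$ always, and $\Gamma_k(X)$ is a measurable function of $(Y_k,X)$.

\begin{lem}\label{lem:step}
For $\delta$ small the following hold.
\begin{itemize}
\item[(a)] If $n$ is low and not bad at step $k$, then $n-1,n,n+1$ are low at step $k+1$.
\item[(b)] If $|Y_k-1|\le\gamma$ on $[x-L,x+L]$ and $\lceil x\rceil$ is not bad, then $|Y_{k+1}(x)-1|\le\gamma$.
\item[(c)] If at step $k$ the front is at $X$ and no $n\ge X-L$ is bad, then at step $k+1$ the front is at $\Gamma_k(X)$.
\end{itemize}
\end{lem}

\begin{proof}
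Parts (a) and (b) follow from the choice of $T$ and Lemma \ref{lem:loc}. For (c), let $X'=\Gamma_k(X)$, and let $v$ be the truncation of $Y_k$ at $X$. Then $v=Y_k$ on $[X-L,\infty)$, and $\|S_Tv-\varphi_{X'}\|_\infty\le\gamma/8$. For $x\ge X-L/2$, \eqref{loc} gives
\[
|Y_{k+1}(x)-\varphi_{X'}(x)|\le\gamma/8+C_T(2/L+2\delta)\le\gamma/2 .
\]
A point $x\in[X'-L,X-L/2]$ is low at step $k$, by \eqref{behind}. Hence $|Y_{k+1}(x)|\le\gamma/8+2C_T\delta$, while $\varphi_{X'}(x)\le\gamma/8$.
\end{proof}

The next lemma is what allows a destroyed front to form again. As long as there is no front, a lower bound on the solution retreats more slowly than the low points advance.

\begin{lem}\label{lem:barrier}
There are constants $1\le c_1<c_2<cT$, $L_1\ge L$, $\gamma_1\in(0,\gamma/4]$, and integers $J,J'\geq1$ with $J'\in J\N$, such that the following hold for $\delta$ small. Say that there is a \emph{barrier at} $\xi$ at step $k$ if $\varphi_\xi-\gamma_1\le Y_k\le1+\gamma_1$ on $[\xi-L_1,\infty)$.
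\begin{itemize}
\item[(a)] Suppose that at step $k$ there is a barrier at $\xi$ and the front is not at $\xi$. If no $n\ge\xi-L_1$ is bad at steps $k,\dots,k+J-1$, then at step $k+J$ there is a barrier at $\xi+c_1J$.
\item[(b)] If $x$ is low at step $k$ and $\lceil x\rceil$ is not bad at steps $k,\dots,k+J'-1$, then $x+c_2J'$ is low at step $k+J'$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We may take $\xi=0$. There is $x_0\ge-L$ with $|Y_k(x_0)-\varphi(x_0)|>\gamma/2$. The barrier forces $Y_k(x_0)>\varphi(x_0)+\gamma/2$ and $x_0<L/4$. By the uniform modulus of continuity, $Y_k\ge\varphi+\gamma/4$ on an interval $I\subset[-L,L]$ of fixed length. Hence $\langle\psi,\one_I\rangle\ge2\theta_1$ for a constant $\theta_1>0$ that does not depend on $\gamma_1$ or $L_1$.

For $h\in(0,\gamma/4]$ put
\[
\gamma_1=h\theta_1/\|\psi\|_{L^1}\le h/2,\qquad g=h\one_I-\gamma_1\one_{\R\setminus I}.
\]
Then $Y_k\ge\varphi+g$ on $[-L_1,\infty)$, $\|g\|_\infty=h$ and $\langle\psi,g\rangle\ge h\theta_1$. By Proposition \ref{prop:nonlin} we can fix $h$ so small that $\alpha(g)\le-\eta$ for all such $I$, where $\eta=h\theta_1/2<1$. Next choose $J$ so large that, with $t=JT$,
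\[
S_t(\varphi+g)\ge\varphi_{ct-\eta}-\gamma_1/2,\qquad S_tm_-\ge-\gamma_1/4,\qquad S_tm_+\le1+\gamma_1/2 .
\]
Set $c_1=cT-\eta/J$. Finally take $L_1$ large and $\delta$ small, and apply \eqref{loc}. The first inequality gives the required lower bound for $x\ge-L_1/2$. The second gives it for $-L_1\le x<-L_1/2$, once $\varphi(-L_1/2)\le\gamma_1/4$. The third gives the upper bound.

(b) Fix any $c_2\in(c_1,cT)$. For $J'$ large, Lemma \ref{lem:spread} gives $|S_{J'T}Y_k|\le\gamma/2$ within distance $L_0$ of $x+c_2J'$. Now apply Lemma \ref{lem:loc} and decrease $\delta$.
\end{proof}

\subsection{Recovery of the front}
Fix $u_0\in E$ and $0<\eps\le\eps_0$. Choose an integer $R\ge1$ so large that every $n\le-R$ is low at step $0$, and
\begin{equation}\label{Rdef}
\|\rho_nP_t(u_0-\varphi)\|\le\delta/2\quad\text{whenever }|n|>R\text{ or }t\ge RT .
\end{equation}
This is possible by \eqref{Pweight}. One more lower bound on $R$, depending on $Q$ and $\eps_0$ only, is imposed in Lemma \ref{lem:times}. Put $R'=4R+4$ and
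\[
B_k=\frac{4\eps^2}{\delta^2}\sum_{|n|>R}\ \sup_{kT\le t\le(k+1)T}\|\rho_n\cZ_t\|^2,\qquad M_k=\max_{0\le j\le k}\sum_{j\le i<k}(B_i-1).
\]
By \eqref{Rdef}, at most $B_k$ integers with $|n|>R$ are bad at step $k$. We call $k\ge R$ a \emph{clearing time} if
\begin{align}
\textstyle\sum_{i\ge0,\ |i-k|<j}B_i&\le j/4\quad\text{for all }j\ge1,\label{C1}\\
\eps\|\cZ_t\|&\le\delta/2\quad\text{for }kT\le t\le(k+R')T .\label{C2}
\end{align}
At such a time $M_k=0$, and no integer is bad at steps $k,\dots,k+R'-1$.

Let $K_0$ be the first clearing time. Let $N$ be the least nonnegative integer such that, at every step $k$, no $n\ge N+k/4$ is bad.

\begin{prop}\label{prop:path}
Suppose that $N$, $K_0$ and all the $B_k$ are finite. Then there is an integer $K\le C(1+N+K_0)$ such that the following hold, with $C$ depending only on $R$ and the deterministic equation.
\begin{itemize}
\item[(i)] $\cE(Y_k)\le C(1+N+K_0+M_k)$ for all $k$.
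\item[(ii)] If $k\ge K$ is a clearing time, then $\cE(Y_{k+R'})=0$.
\item[(iii)] There is a sequence $X_{k+1}=\Gamma_k(X_k)$, whose initial step and initial value lie in a deterministic countable set, such that $X_k\ge N+L+k$. For $k\ge K$ the set $\{|Y_k-\varphi_{X_k}|>2\gamma\}$ lies in $(-\infty,N+k/4)$ and has measure at most $C(1+M_k)$.
\end{itemize}
\end{prop}

\begin{proof}
\textit{Step 1: The defects on the left.} Let $D^-_k$ be the number of integers $n<-R$ that are not low at step $k$, so that $D_0^-=0$. Consider the integers $n<-R$ that are bad or not low at step $k$. There are at most $D^-_k+B_k$ of them. By Lemma \ref{lem:step} (a) all the other integers $n<-R$ stay low, and the leftmost of the exceptional ones becomes low. Hence
\begin{equation}\label{lindley}
D^-_{k+1}\le(D^-_k+B_k-1)_+,\qquad\text{and so}\qquad D^-_k\le M_k .
\end{equation}

\noindent\textit{Step 2: The state $0$ crosses $[-R,R]$.} We have $D^-_{K_0}=0$, and the next $R'$ steps have no bad integers. So at step $K_0+R'$ every $n\le3R+3$ is low.

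Let $\Sigma_k$ be the number of low integers $n>R$. If $\Sigma_k>B_k$, then $\Sigma_{k+1}\ge\Sigma_k-B_k+1$. Indeed, the low integers that are not bad stay low, and the rightmost of them makes its right neighbor low. (If there is no rightmost one, then $\Sigma_{k+1}=\infty$.) By \eqref{C1}, the sum of $B_i$ over $K_0\le i<K_0+R'+j$ is at most $R+1+j/4$. Starting from $\Sigma_{K_0+R'}\ge2R+3$, induction gives $\Sigma_{K_0+R'+j}\ge1+3j/4$ for all $j\ge0$.

Consequently there is a step $k_1\in J'\N$, with $k_1\le C(1+N+K_0)$, at which some point $x_1\ge N+k_1/4+J'$ is low. By Lemma \ref{lem:barrier} (b) and the definition of $N$,
\begin{equation}\label{fast}
x_1+c_2(k-k_1)\text{ is low at every step }k\in k_1+J'\N .
\end{equation}

\noindent\textit{Step 3: A front appears.} Let $\xi_k=N+L_1+J+c_1k$. Since $Y_0=\varphi$, there is a barrier at $\xi_0$ at step $0$. Let $k_2$ be the first $k\in J\N$ at which the front is at $\xi_k$. By Lemma \ref{lem:barrier} (a), there is a barrier at $\xi_k$ at every step $k\in J\N$ with $k\le k_2$. A barrier at $\xi_k$ excludes low points in $[\xi_k+L,\infty)$. As $c_2>c_1$, \eqref{fast} forces $k_2\le C(1+N+K_0)$.

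Set $X_{k_2}=\xi_{k_2}$ and $X_{k+1}=\Gamma_k(X_k)$. Then $N+L+k\le X_k\le C(1+N+k)$. By Lemma \ref{lem:step} (c), the front is at $X_k$ for all $k\ge k_2$.

\medskip\noindent\textit{Step 4: The defects behind the front.} Let $k_3=\max(k_2,K_0)$ and $\ell_k=\lfloor X_k-L/2\rfloor$. For $k\ge k_3$, let $D^+_k$ be the number of integers in $(R,\ell_k]$ that are not low. By \eqref{behind}, $\ell_k$ is low at step $k$, and the integers in $(\ell_k,\ell_{k+1}]$ are low at step $k+1$. Also $\ell_k$ is not bad. The argument of Step 1, now with the rightmost exceptional integer, gives the recursion \eqref{lindley} for $D^+$. Therefore
\[
D^+_k\le\max\Big(M_k,\ \ell_{k_3}+\sum_{k_3\le i<k}(B_i-1)\Big).
\]
By \eqref{C1} at $K_0$, the second term is at most $\ell_{k_3}+k_3-3k/4$. So $D^+_k\le M_k$ for all $k\ge K:=4(\ell_{k_3}+k_3)$.

\medskip\noindent\textit{Step 5: Conclusion.} Let $k\ge K$. We have $|Y_k-\varphi_{X_k}|\le2\gamma$ on $[X_k-L,\infty)$, and also at every $x\le\ell_k$ for which $\lceil x\rceil$ is low. So this inequality fails on a set of measure at most $2M_k+2R+1$. An integer $n\in[N+k/4,\ell_k]$ exceeds $\ell_{k_3}$. It was therefore low at the first step $i$ with $\ell_i\ge n$. It has not been bad since, so it is still low. This proves (iii), and (i) for $k\ge K$.

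If $k\ge K$ is a clearing time, then $D^\pm_k=0$ and there are no bad integers for $R'$ steps. So every $n\le\ell_{k+R'}$ is low at step $k+R'$, which proves (ii).

Finally, Lemma \ref{lem:step} (b) and induction give $|Y_k-1|\le\gamma$ on $[N+L(k+1),\infty)$. Comparing $Y_k$ with $\varphi$ and using Step 1, we get $\cE(Y_k)\le C(1+M_k+N+k)$. This proves (i) for $k<K$.
\end{proof}

\subsection{Comparison with previous work}
Estimates like Propositions \ref{prop:lin} and \ref{prop:nonlin} are known in related settings \cite{FM,Chen,BC,LS}. We proved them because we need three norms at once. Dividing by $\varphi'$ to obtain a Markov kernel is an idea used for fronts in \cite{LS}, and such transforms are combined with Harris' theorem in, for example, \cite{CGY}. Lemma \ref{lem:spread} is a form of the spreading theorem of \cite{FM}, and Lemma \ref{lem:barrier} (a) adapts the squeezing argument of \cite{Chen}. The recursion \eqref{lindley} is Lindley's recursion from queueing theory.

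The phase has previously been tracked by minimization \cite{KS,IM}, by pairing with the adjoint eigenfunction $\psi$ \cite{BW,Lang,M}, and by resetting it at discrete times \cite{vW}. We use the last two ideas. The new point is Proposition \ref{prop:path}, which allows the solution to leave the neighborhood of the fronts arbitrarily far and arbitrarily often. Earlier infinite-horizon results, such as \cite{St,LS}, concern small multiplicative noise and initial data close to the front.

\section{Long-time behavior}\label{sec:long}
Suppose that Assumptions \ref{as1} and \ref{as2} hold with $c>0$, and let $u$ solve \eqref{main} with $u_0\in E$. The constants $b,\kappa,\kappa',r_*$ and $L_2$ below are positive and depend only on the deterministic equation.

\begin{thm}\label{thm:main}
Let $p\ge1$ and $\eps_0>0$ satisfy $p\,\eps_0^2\Lambda\le\kappa$. (This is no restriction if $\Lambda=0$.) Then there is $C=C(p,\eps_0,Q,u_0)$ such that
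\[
\big(\E\,d(u_t)^p\big)^{1/p}\le C\big(e^{-bt}\|u_0-\varphi\|+\eps\big)\qquad\text{for all }t\ge0\text{ and }0<\eps\le\eps_0 .
\]
The same $C$ can be used for all $u_0$ with $\|u_0-\varphi\|\le r_*$.
\end{thm}

Following \cite{IM}, let $\beta^*_t$ be any minimizer of $\alpha\mapsto\|u_t-\varphi_\alpha\|$.

\begin{thm}\label{thm:phase}
If $\eps^2\Lambda\le\kappa$, there is a real random variable $\beta_\infty$ such that almost surely, as $t\to\infty$,
\[
\beta^*_t-ct\to\beta_\infty,\qquad\|\rho_{ct}(u_t-\varphi_{ct+\beta_\infty})\|\to0,\qquad d(u_t)^2=O(\log t).
\]
\end{thm}

For the converse, fix $\chi\in H$ with $\chi\ge\one_{[-L_2,L_2]}$.

\begin{thm}\label{thm:sharp}
Suppose that $\langle g,Qg\rangle\ge\lambda_n\langle\chi_n,g\rangle^2$ for all $g\in H$ and $n\ge1$, and that $\eps^2\limsup_n\lambda_n\log n>\kappa'$. Then for every $u_0\in E$ there are times $t_j\to\infty$ such that
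\[
\Pb\big(d(u_{t_j})^2\ge t_j/C\big)\to1 .
\]
\end{thm}

\begin{cor}\label{cor:iff}
Let $\chi$ also have compact support, and let $Q=\sum_{n\ge1}\lambda_n\chi_n\otimes\chi_n$ with $\lambda_n\ge0$ summable. Then $\sup_t\E\,d(u_t)^2$ is finite for every $\eps>0$ if and only if $\lambda_n\log n\to0$. It is finite for some $\eps>0$ if and only if $\lambda_n\log n$ is bounded.
\end{cor}

The corollary follows from Theorems \ref{thm:main} and \ref{thm:sharp}, since here $\Lambda\le C\limsup_n\lambda_n\log n$. For example, take $\lambda_n=j^{-2}$ when $n=2^{j^3}$, and $\lambda_n=0$ otherwise. Then the uniform bound fails for every $\eps>0$. With $n=2^{j^2}$ instead, it holds for small $\eps$ and fails for large $\eps$.

\begin{rem}\label{rem:exit}
\upshape If $Q\neq0$ and $\eps>0$, then $\sup_td(u_t)=\infty$ almost surely. Indeed, choose $g\in L^1\cap H$ with $\langle g,Qg\rangle>0$. The variables $\langle\cZ_{k+1},g\rangle-\langle\cZ_k,P_1g\rangle$ are i.i.d.\ nondegenerate Gaussians, so they are unbounded. On the other hand $y_t\in\cX$, so $|\langle Z_t,h\rangle|\le\|h\|d(u_t)+C\|h\|_{L^1}$ for $h=g$ and $h=P_1g$.
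\end{rem}

\begin{rem}
\upshape The proofs use $c\ne0$ and the comparison principle. They do not cover standing fronts, traveling pulses, or the general time-dependent noise coefficient of \cite{IM}. The exponential-time estimates cited in the introduction apply to more general equations and are not superseded there. We also do not determine the exact critical noise strength when $0<\Lambda<\infty$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}
The probabilistic input is Lemma \ref{lem:times} below. By that lemma and Proposition \ref{prop:path} (i), we have $\E\,\cE(Y_k)^p\le C$, uniformly in $k$ and $\eps$.

Let $N_0$ be as in Lemma \ref{lem:times}. If $N\le N_0$ and $R$ is a clearing time, then $K$ is bounded by a constant. So by Proposition \ref{prop:path} (ii) there is a deterministic $k_0$ such that, for $k\ge k_0$,
\[
\Pb(\cE(Y_k)>0)\le\Pb(N>N_0)+2\sup_{j\ge R}\Pb(j\text{ is not a clearing time})\le C\eps^{2p}.
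\]
The Cauchy--Schwarz inequality gives $\E\,\cE(Y_k)^{p/2}\le C\eps^p$ for $k\ge k_0$.

Let $\bar\zeta_k=\sup_{kT\le t\le(k+1)T}\|Z_t\|$. Its $L^p(\Omega)$ norm is at most $e^{-kT}\|u_0-\varphi\|+C\eps$. By Corollary \ref{cor:diss} and Lemma \ref{lem:loc},
\begin{equation}\label{rec}
d(Y_{k+1})\le\tfrac12d(Y_k)+C\big(\cE(Y_k)^{1/2}+\bar\zeta_k\big),\qquad\sup_{kT\le t\le(k+1)T}d(u_t)\le C\big(d(Y_k)+\bar\zeta_k\big).
\end{equation}
For $k\le k_0$, Lemma \ref{lem:loc} gives $d(Y_k)\le\|Y_k-\varphi_{ckT}\|\le C\max_{i\le k_0}\bar\zeta_i$. Taking $L^p(\Omega)$ norms in \eqref{rec} and iterating from $k_0$ proves the estimate.

The constants depend on $u_0$ only through $R$. If $\|u_0-\varphi\|\le r_*:=\delta/2$, then \eqref{Rdef} holds for every $R$. \qed

\subsection{Proof of Theorem \ref{thm:phase}}
Apply Lemma \ref{lem:times} with $p=1$ and $\eps_0=\eps$. By the Borel--Cantelli lemma, $M_k+\bar\zeta_k^2=O(\log k)$ almost surely. So Proposition \ref{prop:path} (i) and \eqref{rec} give $d(u_t)^2=O(\log t)$.

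\medskip\noindent\textit{Step 1: The noise seen by the front is square summable.} First let $X_{k+1}=\Gamma_k(X_k)$ start from a deterministic step $k_2$ and a deterministic value. This sequence is adapted, and $1\le X_{k+1}-X_k\le cT+1$. With $\tau$ and $\omega_j$ as in Section \ref{sec:aux}, it follows that
\[
\sum_j\tau(X_j)=\int q\sum_j\rho_{X_j}^2\le C\,\mathrm{Tr}\,Q .
\]
By \eqref{maxineq} and the independence of the increments, $\E\sum_j\omega_j(X_j)^2<\infty$. By \eqref{Pweight},
\[
\zeta_k(X_k)\le e^{-(k-k_2)T}\|Z_{k_2T}\|+C\eps\sum_{j=k_2}^ke^{-(k-j)T/2}(1+k-j)\,\omega_j(X_j).
\]
Hence $\sum_k\zeta_k(X_k)^2<\infty$ almost surely.

Write $X(t)=X_k+c(t-kT)$ during step $k$. The martingale differences
\[
\mu_k=\eps\int_{kT}^{(k+1)T}\langle\psi_{X(t)},dW^Q_t\rangle
\]
have conditional variance at most $C\eps^2\tau(X_k)$, so $\sum_k\mu_k$ converges almost surely. Both conclusions hold simultaneously for countably many starting points. They therefore hold for the sequence of Proposition \ref{prop:path} (iii), which we use from now on.

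\medskip\noindent\textit{Step 2: The local error is square summable.} Let $a_k=\|\rho_{X_k}(Y_k-\varphi_{X_k})\|_\infty$, and let $v_k$ be the truncation of $Y_k$ at $X_k$. For $k\ge K$, the functions $v_k$ and $Y_k$ agree on $[X_k-3k/4,\infty)$. By Lemma \ref{lem:loc} and Proposition \ref{prop:nonlin},
\[
a_{k+1}\le a_k/8+C(\zeta_k(X_k)+1/k).
\]
So $r_k:=a_k+\zeta_k(X_k)$ is square summable. The same two results show that $\alpha_k:=X_{k+1}-X_k-cT$ is $O(r_k)$, and that throughout step $k$
\begin{equation}\label{localerr}
\|\rho_{X(t)}(y_t-\varphi_{X(t)})\|_\infty+\|\rho_{X(t)}Z_t\|\le Cr_k .
\end{equation}

\noindent\textit{Step 3: The phase converges.} During step $k$ put $z_t=u_t-\varphi_{X(t)}$. In the frame moving with $X(t)$, this is a mild solution of the linearized equation, forced by the noise and by a remainder bounded by $Cw*z_t^2$. Since $\psi$ is invariant under $U_t$, the increment of $\langle\psi_{X(t)},z_t\rangle$ over the step equals $\mu_k$ up to an error
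\[
C\int_{kT}^{(k+1)T}\langle w*\psi_{X(t)},z_t^2\rangle dt=O(r_k^2).
\]
Here we used \eqref{localerr} and $\rho^{-2}(w*\psi)\in L^1\cap L^\infty$.

At the end of the step the reference position jumps by $\alpha_k$. Because $\langle\psi,\varphi'\rangle=1$ and $\rho^{-2}\psi'\in L^1\cap L^\infty$, this changes the pairing by $\alpha_k+O(r_k^2)$. Thus $p_k=\langle\psi_{X_k},u_{kT}-\varphi_{X_k}\rangle$ satisfies
\[
p_{k+1}-p_k=\mu_k+\alpha_k+O(r_k^2).
\]
As $p_k=O(r_k)\to0$, the series $\sum_k\alpha_k$ converges. Hence $X(t)-ct$ has a limit $\beta_\infty$. The convergence of $\|\rho_{ct}(u_t-\varphi_{ct+\beta_\infty})\|$ to zero follows from \eqref{localerr}, the boundedness of $y_t$ and dominated convergence.

\medskip\noindent\textit{Step 4: The minimizer follows the phase.} For $t$ in step $k$, write $X=X(t)$, $a=\beta^*_t-X$ and $z_t=g+h$, where $g=S_{t-kT}v_k-\varphi_X$. By Proposition \ref{prop:nonlin} and the choice of $\gamma$, we have $\|g\|_\infty\le c_0/8$. By Lemma \ref{lem:loc} and Proposition \ref{prop:path} (iii), $\|h\|^2=O(\log t)$. Now \eqref{shift} and \eqref{minimal} give
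\[
c_0\min(a^2,|a|)\le c_0|a|/4+2\|h\||a|^{1/2},
\]
so that $a=O(\log t)$.

For large $t$ and $|x-X|\le|a|$, we therefore have $\zeta_k(x)\le2\delta$, and $Y_k=v_k$ within distance $k/2$ of $x$. Lemma \ref{lem:loc} and $\varphi'/\rho\in L^1\cap L^2$ then give $|\langle h,\varphi'_x\rangle|\le C(\delta+1/k)\le c_0/8$, provided that $\delta$ was chosen small enough. Dividing \eqref{minimal} by $|a|$, we obtain
\[
c_0\min(|a|,1)\le2\sup_{|x-X|\le|a|}|\langle z_t,\varphi'_x\rangle|\le c_0/2 .
\]
Hence $|a|\le1/2$. The middle term is then $O(r_k)$ by \eqref{localerr}, and so $a\to0$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
\textit{Step 1: A forcing that creates a low point.} Fix $t_1>1$ with $m_+e^{1-t_1}\le\gamma/2$. Choose $L_2>L_0+1$ so large that
\[
m_+\int_0^\infty\int_{|x|>L_2-1-L_0}G_s(x)\,dx\,ds\le\gamma/2 .
\]
Let $\bar Z_t=-h_0\int_0^{t\wedge t_1}P_{t-s}\chi\,ds\le0$. For a large constant $h_0$, independent of $\chi$, we have $\bar Z_t\le-m_+$ on $[1-L_2,L_2-1]$ for $1\le t\le t_1$. There $F(y+\bar Z_t)\le0$ for all $y\le m_+$. So \eqref{yeq} gives $\Phi_{t_1}(v,\bar Z)\le\gamma$ on $[-L_0,L_0]$, for every $v\in\cX$.

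Since $\bar Z\le0$, comparison and Lemma \ref{lem:spread} give $\Phi_t(v,\bar Z)\le o(1)$ on $[-L_0,L_0]$ as $t\to\infty$. Since $\|\bar Z_t\|\to0$, comparison with $m_-$ in \eqref{loc} gives $\Phi_t(v,\bar Z)\ge-o(1)$. Both bounds are uniform in $v$. We can therefore fix an integer $J_1\geq t_1/T$ such that $|\Phi_{J_1T}(v,\bar Z)|\le\gamma/2$ on $[-L_0,L_0]$ for all $v\in\cX$, and such that $\|\bar Z_{J_1T}\|$ is as small as we wish.

Set $\kappa'=2h_0^2t_1$. From now on $n\to\infty$ along a sequence on which $\eps^2\lambda_n\log n\ge\kappa'$. Let $k_n=\lfloor n^{1/3}\rfloor$.

\medskip\noindent\textit{Step 2: The noise imitates this forcing at $n$.} Put $\cS=\{m\in\mathbb Z:m\ge n/2\}$ and $\|g\|_\cS^2=\sum_{m\in\cS}\|\rho_mg\|^2$. For a small $\delta'>0$, call $k\in J_1\N$ \emph{eligible} if $\|Z_{kT}\|_\cS\le\delta'$. Call it \emph{successful} if, in addition,
\begin{equation}\label{success}
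\sup_{t\le J_1T}\|\eps\cZ^{kT}_{kT+t}-\bar Z_t(\cdot-n)\|_\cS\le\delta' .
\end{equation}
By Lemma \ref{lem:loc} and \eqref{Pweight}, we can choose $J_1$ and then $\delta'$ so that success at $k$ has two consequences. First, $n$ is low at step $k+J_1$. Second, $\|P_tZ_{(k+J_1)T}\|_\cS\le\delta/2$ for all $t\geq0$.

The hypothesis on $Q$ means that $\chi_n=Q^{1/2}g$ for some $g$ with $\|g\|^2\le1/\lambda_n$. The event \eqref{success} is independent of the past, and with $\bar Z$ removed its probability would tend to one, since $\tau(\cS)\to0$. By (G3) below, its probability is thus at least
\[
\tfrac12\exp\big(-h_0^2t_1/(2\eps^2\lambda_n)\big)\ge\tfrac12n^{-1/4}
\]
for large $n$. Also $\sup_t\E\|Z_t\|_\cS^2\to0$. So, with probability tending to one, at least half of the $k\in J_1\N$ with $k+J_1\le k_n$ are eligible. Since $k_nn^{-1/4}\to\infty$, one of them is successful with probability tending to one. Let $\sigma=k+J_1\le k_n$ for the first successful $k$. This is a stopping time.

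\medskip\noindent\textit{Step 3: The patch grows.} Apply Lemma \ref{lem:gauss} to the increments of $W^Q$ after time $\sigma T$. With probability tending to one, for every $j\ge1$, the total number of bad integers in $\cS$ over the steps $\sigma,\dots,\sigma+j-1$ is at most $j/4$. The counting in Step 2 of the proof of Proposition \ref{prop:path}, started from the one low integer $n$, then gives at least $3k_n/4$ low integers in $\cS$ at step $2k_n$.

\medskip\noindent\textit{Step 4: The front is still far away.} By Lemma \ref{lem:step} (b), every $x\ge0$ with $|Y_k(x)-1|>\gamma$ lies within $L(k+1)$ of the origin or of an integer that was bad before step $k$. The expected number of bad integers in one step is at most $\delta^{-2}\sum_m\E\,\zeta_k(m)^2\le C$. At step $2k_n$, these points $x$ therefore form a set of expected measure $O(k_n^2)=o(n)$.

With probability tending to one, then, $Y_{2k_n}\ge1-\gamma$ on a subset of $[0,n/2]$ of measure $n/4$, while $Y_{2k_n}\le\gamma$ on a subset of $[n/2,\infty)$ of measure $3k_n/4$. Every $\varphi_\alpha$ is either at most $1/2$ on the first set or at least $1/2$ on the second. Hence $d(Y_{2k_n})^2\ge k_n/C$. Since $\|Z_t\|$ is bounded in probability, the theorem follows with the times $2k_nT$. \qed

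\subsection{Auxiliary lemmas}\label{sec:aux}
We use the following facts about a centered Gaussian measure $\mu$ on a separable Banach space, with Cameron--Martin norm $|\cdot|_\mu$. Here $\mathcal C$ and $\mathcal C'$ are closed symmetric convex sets. See \cite{Bog} for (G1)--(G3), and \cite{Roy} for (G4), which passes to Banach spaces by finite-dimensional approximation.
\begin{itemize}
\item[(G1)] If $\mathcal N$ is an almost surely finite, lower semicontinuous seminorm with $\mathcal N^2\le\varsigma|\cdot|_\mu^2$, then $\mu(\mathcal N>\int\mathcal N d\mu+\sqrt{2\varsigma r})\le e^{-r}$ for $r>0$.
\item[(G2)] Balls centered at $0$ have positive measure, and $\mu(\mathcal C+h)\le\mu(\mathcal C)$ for all $h$.
\item[(G3)] $\mu(\mathcal C+h)\ge\mu(\mathcal C)e^{-|h|_\mu^2/2}$.
\item[(G4)] $\mu(\mathcal C\cap\mathcal C')\ge\mu(\mathcal C)\mu(\mathcal C')$.
\end{itemize}

Let $\tau(x)=\mathrm{Tr}(\rho_xQ\rho_x)=\int\rho_x^2q$, so that $\sum_{n\in\mathbb Z}\tau(n)<\infty$. Let
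\[
\omega_j(x)=\sup_{jT\le t\le(j+1)T}\|\rho_x\cZ^{jT}_t\| .
\]
The maximal inequality for stochastic convolutions \cite[Proposition 7.3]{DZ}, applied in $L^2(\rho_x^2dx)$, gives $\E\,\omega_j(x)^4\le C\tau(x)^2$. Hence
\begin{equation}\label{maxineq}
\E\,\omega_j(x)^2\le C\tau(x).
\end{equation}
The same inequality in $H$, together with (G1), shows that $\sup_{kT\le t\le(k+1)T}\|\cZ_t\|$ has Gaussian tails, uniformly in $k$. For $\cS\subset\mathbb Z$ put
\[
\tau(\cS)=\sum_{n\in\cS}\tau(n),\qquad\varsigma(\cS)=\Big\|\sum_{n\in\cS}Q^{1/2}\rho_n^2Q^{1/2}\Big\|_{L(H,H)}\le\tau(\cS).
\]

\begin{lem}\label{lem:gauss}
Let $I\subset\N$ be finite and
\[
\mathcal N^2=\sum_{k\in I}\sum_{n\in\cS}\ \sup_{kT\le t\le(k+1)T}\|\rho_n\cZ_t\|^2 .
\]
Then $\Pb\big(\mathcal N^2>C|I|\tau(\cS)+Cr\varsigma(\cS)\big)\le e^{-r}$ for all $r>0$, where $C$ depends only on the deterministic equation.
\end{lem}

\begin{proof}
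By \eqref{Pweight}, the supremum of $\|\rho_n\cZ_t\|$ over step $k$ is at most $C\sum_{j\le k}e^{-(k-j)T/2}\omega_j(n)$. So $\E\mathcal N^2\le C|I|\tau(\cS)$ by \eqref{maxineq}. If $dW^Q_t$ is replaced by $Q^{1/2}h_tdt$, then \eqref{Pweight} and Young's inequality give
\[
\mathcal N^2\le C\sum_{n\in\cS}\int_0^\infty\|\rho_nQ^{1/2}h_t\|^2dt\le C\varsigma(\cS)\int_0^\infty\|h_t\|^2dt .
\]
Now apply (G1).
\end{proof}

\begin{lem}\label{lem:times}
There is $\kappa>0$ such that the following holds whenever $p\ge1$, $p\,\eps_0^2\Lambda\le\kappa$, and $R$ is large enough in terms of $Q$ and $\eps_0$. For some constants $C$ and $N_0$, and all $\eps\le\eps_0$ and $k\geq0$,
\[
\E\big[N^p+K_0^p+e^{M_k}\big]\le C,\qquad\Pb(N>N_0)+\sup_{j\ge R}\Pb(j\text{ is not a clearing time})\le C\eps^{2p}.
\]
\end{lem}

\begin{proof}
Write $s=(\eps_0/\eps)^2\ge1$.

\medskip\noindent\textit{Step 1: The variable $N$.} We have $\varsigma(\{n\})\le4\sum_m\rho(n-m)^2\sigma_m^2$. Splitting this sum at $m=n/2$ gives $\limsup_{n\to\infty}\varsigma(\{n\})\log n\le C\Lambda$. Also $\tau(n)\to0$. So if $\kappa$ is small, then by \eqref{Rdef} and Lemma \ref{lem:gauss}, each sufficiently large $n$ is bad at any given step with probability at most
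\[
\exp\Big(-\frac{\delta^2}{C\eps^2\varsigma(\{n\})}\Big)\le n^{-8ps}\le2^{-s}n^{-4p}.
\]
If $N>m$, then some $n\ge m$ is bad at some step $k\le4n$. Thus $\Pb(N>m)\le C2^{-s}m^{2-4p}$ for $m\ge N_0$, with $N_0$ a suitable constant. This gives both claims about $N$.

\medskip\noindent\textit{Step 2: Sums of the $B_i$.} By Lemma \ref{lem:gauss}, we can take $R$ so large that
\[
\Pb\Big(\sum_{i\in I}B_i>\frac{|I|+r}{64s}\Big)\le e^{-r}\qquad\text{for all }I\text{ and }r .
\]
Taking $I=[k-j,k)$ and $r=j+x$, and summing over $j\ge1$, we get $\Pb(M_k>x/2)\le e^{-x}$. Hence $\E e^{M_k}\le2$. Taking $r=2js$ instead, we get
\begin{equation}\label{C1prob}
\Pb\Big(\sum_{|i-k|<j}B_i>j/16\Big)\le e^{-2js}.
\end{equation}
So \eqref{C1} fails with probability at most $C\eps^{2p}$. The same is true of \eqref{C2}, by Markov's inequality.

\medskip\noindent\textit{Step 3: The first clearing time.} Since $K_0$ is nondecreasing in $\eps$, we may take $\eps=\eps_0$. Let $\ell\ge R'$ be large and $k\ge2\ell$. Replace $\cZ$ by $\cZ^{(k-2\ell)T}$, and consider the following two events:
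\begin{itemize}
\item \eqref{C1} holds for all $j\le\ell$, with $j/16$ on the right;
\item \eqref{C2} holds with $\delta/4$ on the right.
\end{itemize}
Both are closed, symmetric and convex. The first has probability at least $1/2$, by \eqref{C1prob}. The second has probability at least some $p_0>0$ that does not depend on $\ell$, by (G2) and comparison with the stationary process $\int_{-\infty}^tP_{t-r}dW^Q_r$. By (G4), their intersection $\mathcal A_k$ has probability at least $p_0/2$.

For $t\ge(k-\ell)T$, the part of $\cZ_t$ that was omitted is $P_{t-(k-2\ell)T}\cZ_{(k-2\ell)T}$. Suppose that $\|\cZ_{(k-2\ell)T}\|\le\ell$. By \eqref{Pweight}, the omitted part then changes each $B_i^{1/2}$ with $|i-k|<\ell$, and the norm in \eqref{C2}, by at most $C\ell e^{-\ell T/2}$. So for large $\ell$, on $\mathcal A_k$, the step $k$ is a clearing time unless $\|\cZ_{(k-2\ell)T}\|>\ell$ or \eqref{C1} fails for some $j>\ell$. These two exceptions have probability at most $Ce^{-\ell}$.

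The events $\mathcal A_{3\ell},\mathcal A_{6\ell},\dots,\mathcal A_{3\ell^2}$ depend on disjoint time intervals, so they are independent. Therefore
\[
\Pb(K_0>3\ell^2)\le(1-p_0/2)^\ell+C\ell e^{-\ell},
\]
and $K_0$ has moments of all orders.
\end{proof}

\end{document}
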